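# Curvature induced selection of hexagonal close packing in wall crystallised granular layers

Claude

*Autonomous unpublished manuscript*

**Abstract**

Vibrated spheres crystallise as a mixture of face centred cubic (FCC) and hexagonal close packing (HCP) on the flat base of a container, but as ruptured HCP on its cylindrical wall. The origin of this bias has remained open. Here it is derived from non-overlap in a first-order model of concentric layers of horizontal rings, with no adjustable parameter. Curvature makes the layers slip and stretches one family of bonds at each interface. The stretch accumulates from layer to layer in FCC but not in HCP. The model is minimised globally in two regimes. Above an explicit curvature, which for three layers means a container narrower than 28 particle diameters, the densest state is unique and consists of HCP segments separated by about 10.7 radial ruptures per turn. Below a second explicit curvature, all stackings are equally dense. The predicted rupture particles have (Q₆, W₄) = (0.474, −0.010), inside the window used to identify them in published simulations.

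## Introduction

Walls control where a vibrated granular packing orders and which structure it adopts. X-ray tomography shows ordered layers at planar and curved boundaries [1]. Using discrete element simulations, Dai et al. [2] distinguished two modes of growth in a cylinder. The bottom mode has little stacking bias, whereas the cylindrical mode gives distorted HCP segments interrupted by rupture particles. FCC returns as the container widens. They left the absence of FCC unresolved, suggesting that HCP deforms more readily, since FCC is known to be mechanically more stable [3].

Existing packing theories do not settle this question. Flat stackings have equal density, and entropy slightly favours FCC [4]. Numerical searches for the densest packings in cylinders cover diameters up to four particles [5]. For wider containers, Davis and Klotz [6] recently obtained density bounds from cut crystals and from sheaths of rings that do not interlock. These constructions do not describe the stacking of bent layers.

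Several ingredients used below come from other fields. Bending a crystal requires slip and dislocations [7]. Curvature has been treated as a lattice misfit in fibres [8], and this misfit fixes the number of facets of multiwalled nanotubes [9]. Close-packed planes slip along a zigzag of Shockley partial displacements [10], and continuous fields of stacking offset are standard for multilayers [11].

The present study combines these ideas with hard-sphere constraints. Its new results are an inequality that penalises FCC, the global minimisers at strong and weak curvature, and the structure of the ruptures. The results are proved for the model defined next. They are not statements about arbitrary sphere packings or about vibration dynamics.

## Model setup

### Layered packing

Lengths are in units of the particle diameter d. Triangular layers j = 0, …, N, with N ≥ 2, are counted inwards from the wall. Interface j lies between layers j and j+1. Three assumptions are made.

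1. One family of close-packed rows forms horizontal rings, like the ring in the corner between base and wall.
2. Strains and stacking offsets depend on the circumferential coordinate x, but not on the height z.
3. Each ring lies in a groove between two rings of the next outer layer, and each sphere touches at least two spheres of that layer. Such an interface is called *seated*. This expresses the tendency towards many contacts reported in [2].

Let r be the mean radius of the stack, h̄ the mean layer spacing and κ = h̄/r the curvature. Layer j has circumferential strain e_j(x) and shear γ_j(x), both arbitrary integrable functions. By assumption 2, the axial strain ε is one constant shared by all layers. The bonds along the rings have strain e_j. The two families at ±60° have strains e_j^±, and non-overlap requires

$$e_j\ge0,\qquad e_j^\pm=\tfrac14e_j+\tfrac34\varepsilon\pm\tfrac{\sqrt3}{4}\gamma_j\ge0. \tag{1}$$

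The area strain is a_j = e_j + ε = (2/3)(e_j + e_j⁺ + e_j⁻).

Let (ξ_j, ζ_j) be the offset of layer j+1 relative to layer j. Radial projection onto layer j magnifies circumferential lengths by 1 + κ, so

$$\xi_j'=\kappa+e_{j+1}-e_j,\qquad \zeta_j'=\gamma_{j+1}-\gamma_j. \tag{2}$$

A seated offset lies on the zigzag ζ = v(ξ). Here v has period 1 and is linear between v(0) = 1/√3 and v(1/2) = 1/(2√3). The corners are the two types of three-contact hollow. A layer is HCP-like if its two interfaces are nearest to opposite types of hollow, and FCC-like otherwise.

An edge of the zigzag has slope σ/√3, with σ = ±1. It is the perpendicular bisector of a bond of family b = −σ, on which the interface is said to be seated. At a hollow, the interface is seated on both families. The midpoint of an edge is called a bridge.

Averages over 0 ≤ x ≤ L are written ⟨·⟩. Unless stated otherwise, each ξ_j(L) − ξ_j(0) is an integer, as it is for periodic patterns and closed rings.

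### Volume characterisation

Let λ ∈ [−1, 1] be the position along an edge, with λ = 0 at the bridge. A sphere resting on a bond of length ℓ, in a triangle of circumradius ρ, has height h given by

$$h^2=1-(1-\lambda^2)\ell^2/4-\lambda^2\rho^2. \tag{3}$$

Without strain, h² = 3/4 − λ²/12, and the mean over λ is

$$\bar h=\tfrac{\sqrt3}{4}\left(\tfrac{2\sqrt2}{3}+3\arcsin\tfrac13\right)=0.8497.$$

Define g = h/h̄ − 1 using the unstrained height. This function has zero mean. It equals Δ₁ = 0.0192 at a bridge and −Δ₂ = −0.0391 at a hollow. Put Δ = Δ₁ + Δ₂ = 0.0583.

Stretched layers sink into each other. Two centres at radii r₁ and r₂ have squared separation

$$(r_1-r_2)^2+4r_1r_2\sin^2(\delta\theta/2)+\delta z^2. \tag{4}$$

Tangential distances are therefore measured at the intermediate radius, and we use the mean strains of the two layers, marked by a bar. To first order, ℓ = 1 + ē^b and ρ = (1 + ā/2)/√3. By Eq. (3), the relative spacing then decreases by

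$$R_j=(1-\omega_j)\frac{\bar e_j^{\,b}}{3}+\omega_j\frac{\bar a_j}{4},\qquad \omega=\frac{8\lambda^2}{9-\lambda^2}\in[0,1]. \tag{5}$$

The relative excess volume per sphere, summed over the stack, is

$$V=\sum_{j=0}^{N}\langle a_j\rangle+\sum_{j=0}^{N-1}\langle g_j-R_j\rangle. \tag{6}$$

Equations (1), (2), (5) and (6), with ζ_j = v(ξ_j), define the model. It keeps first-order terms in κ, the strains and g, and neglects their products. The densest states minimise V. The model contains no interaction between next-nearest layers, so no stacking preference is built in.

### Order characterisation

For 1 ≤ j ≤ N−1, let f_j be the fraction of the arc on which interfaces j−1 and j are seated on a common family. In that case an inclined close-packed plane continues through all three layers, as in FCC. When both offsets advance uniformly at the same rate, f_j equals the FCC-like fraction of layer j.

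Local structure is described by the bond orientation parameters Q₆ and W₄ of the twelve nearest neighbours [12], normalised as in [2].

## Results

### Bond stretch imposed by curvature

Substituting ζ_j′ = σξ_j′/√3 into Eq. (2) and using Eq. (1) gives

$$e_j^{\,b}=e_{j+1}^{\,b}+\kappa/4 \tag{7}$$

almost everywhere, for each family b on which interface j is seated. Thus the seated bond is longer in the outer layer by κ/4, however the other strains are distributed.

**Result 1.** *If interfaces j, …, j+k−1 are seated on a common family at x, then*

$$a_j(x)\ge \frac{k\kappa}{6}+\frac23e_j(x). \tag{8}$$

*If the rings are tight (all e_j = 0) and κ > 0, then ε ≥ κ/6. Any such state with ε < κ/3 is HCP-like throughout.*

Indeed, summing Eq. (7) and using e_{j+k}^b ≥ 0 gives e_j^b ≥ kκ/4, which implies Eq. (8). For tight rings, a_j = ε and all offsets advance at the rate κ. If ε < κ/3, neighbouring interfaces must use opposite families almost everywhere. Their offsets ξ then differ by 1/2 modulo 1, so they occupy opposite types of hollow.

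The value κ/6 is attained by

$$e_j=0,\qquad \varepsilon=\frac\kappa6,\qquad \xi_j=\kappa x+\xi_0(0)+\frac j2,\qquad \gamma_j=-\frac{\sigma_j\kappa}{2\sqrt3}, \tag{9}$$

where σ_j = (−1)^j σ₀(x) is the sign of the slope at interface j, and the same formula defines σ_N. In this state, one oblique family of each layer has strain κ/4 and the other has strain zero. The stretched family supports the next layer inwards, and the tight family rests on the next layer outwards.

FCC uses the same family for both purposes. A tight FCC stack therefore needs ε = Nκ/6, which is N times the HCP value.

### Selection of HCP in the cylindrical mode

Result 1 does not yet identify the densest state. Loosened rings could keep an interface in a hollow for longer, carry it quickly over a bridge, or let the layers sink together. The next result allows all of these.

**Result 2.** *Let 8Δ/7 < κ ≤ 0.4, where 8Δ/7 = 0.0666. Put*

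$$\eta=\frac78-\frac{\Delta}{\kappa},\qquad c=\min\left\{\eta,\frac{N+2}{6(N-1)}\right\},\qquad V_*=\frac{(3N+4)\kappa}{24}.$$

*Every state satisfies*

$$V\ge V_*+\frac{c\kappa}{2}\sum_{j=1}^{N-1}f_j. \tag{10}$$

*When κL is a positive integer, V = V_\* holds exactly for the HCP state (9), which is unique up to translation.*

The derivation has four steps.

*Slack variables.* Let t = κ/6 − ε, with positive and negative parts t₊ and t₋. For j < N, let u_j = e_{j+1}^b ≥ 0, where b is a seated family of interface j. Equations (1) and (7) give

$$\kappa/4+u_j\le e_j^++e_j^-=e_j/2+\kappa/4-3t/2.$$

Define s_j = e_j − 3t₊ for j < N, and s_N = e_N. Then

$$s_j\ge0\quad(j\le N),\qquad u_j\le \tfrac12s_j+\tfrac32t_-\quad(j<N). \tag{11}$$

The excess area α_j = a_j − κ/6 equals s_j + 2t₊ + t₋ for j < N, and α_N = s_N − t₊ + t₋. Since ē_j^b = κ/8 + u_j, Eq. (5) becomes

$$R_j-\frac{\kappa}{24}=(1-\omega_j)\frac{u_j}{3}+\omega_j\frac{\alpha_j+\alpha_{j+1}}{8}. \tag{12}$$

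*Mean spacing.* As a function of ξ, g has a periodic primitive G. Hence ⟨g_j ξ_j′⟩ = 0, and Eq. (2) gives

$$\kappa\langle g_j\rangle=\langle g_j(e_j-e_{j+1})\rangle. \tag{13}$$

Here e_j − e_{j+1} = s_j − s_{j+1}, with an additional 3t₊ when j = N−1.

*Collecting coefficients.* Insert Eqs. (11)–(13) into

$$V-V_*=\sum_{j\le N}\langle\alpha_j\rangle+\sum_{j<N}\langle g_j-(R_j-\kappa/24)\rangle.$$

In the resulting lower bound, the coefficient of s_j(x) is

$$1-\left[\frac{1-\omega_j}{6}+\frac{\omega_j}{8}-\frac{g_j}{\kappa}\right]-\left[\frac{\omega_{j-1}}{8}+\frac{g_{j-1}}{\kappa}\right].$$

The first bracket is absent for j = N and the second for j = 0.

The unstrained height is h = [6/(8+ω)]^{1/2}. Thus g is convex in ω and dg/dω < −0.05. For κ ≤ 0.4 the first bracket increases with ω, so it is at most 1/8 + Δ₂/κ. The second bracket is convex, with end values Δ₁/κ and 1/8 − Δ₂/κ. The former is the larger, because κ < 8Δ. Every coefficient of s_j is therefore at least η.

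The coefficient of t₋ is

$$N+1-\sum_{j<N}\left[\frac{1-\omega_j}{2}+\frac{\omega_j}{4}\right]\ge \frac N2+1.$$

The coefficient of t₊ is at least

$$2N-1-\frac{N-1}{2}-\frac18-\frac{3\Delta_2}{\kappa}>0.6,$$

since N ≥ 2 and 3Δ₂/κ < 21Δ₂/(8Δ) < 1.77. Consequently,

$$V-V_*\ge\eta\sum_{j=0}^N\langle s_j\rangle+\left(\frac N2+1\right)t_-+0.6\,t_+. \tag{14}$$

*Cubic fraction and equality.* Where interfaces j−1 and j share a family, Eq. (7) gives u_{j−1} ≥ κ/4 for that family. Equation (11) then yields κf_j/2 ≤ ⟨s_{j−1}⟩ + 3t₋. Summing over j and using Eq. (14) proves Eq. (10).

If V = V_*, then t = 0 and all s_j and u_j vanish. The rings are tight and ε = κ/6. Result 1 fixes the offsets, and u_j = 0 fixes the shears, which gives Eq. (9). Conversely, that state has a_j = κ/6, R_j = κ/24 and ⟨g_j⟩ = 0, so V = V_*. This completes the derivation.

### Loss of selection at weak curvature

Slip can be avoided by stretching the outer layers. Take e_j = (N−j)κ and ε = γ_j = 0, with each interface fixed in a hollow of either type. These 2^N *coherent* states include FCC and HCP, and all have

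$$V_0=\frac{N(3N+4)\kappa}{8}-N\Delta_2. \tag{15}$$

**Result 3.** *If 0 ≤ κ < 12Δ/[N(3N+2)(3N+7)], the minimisers of V are exactly the 2^N coherent states.*

Let ε₊ and ε₋ be the positive and negative parts of ε. Equation (1) gives ē^b ≤ ē/2 + 3ε/2, and hence R_j ≤ ā_j/4 + ε₊/4. It also gives ê_j = e_j − 3ε₋ ≥ 0. With μ₀ = μ_N = 7/8 and μ_j = 3/4 otherwise, Eq. (6) implies

$$V+N\Delta_2\ge\sum_{j\le N}\mu_j\langle\hat e_j\rangle+\sum_{j<N}\langle g_j+\Delta_2\rangle+|\varepsilon|. \tag{16}$$

Let y_j be the signed distance of ξ_j from the nearest hollow, and |y| = Σ|y_j|. Concavity of g along an edge gives Σ(g_j + Δ₂) ≥ 4Δ|y|.

For j < N put K_j = μ₀ + … + μ_j. Then ΣK_j = N(3N+4)/8 and K_j ≤ (6N+1)/8. Define U as ΣK_j y_j clipped to the interval with end points ±(3/8)max(1/4 − |y|, 0).

The function U is continuous, piecewise linear and periodic in the offsets. On each piece, its gradient p is either K or satisfies |p_j| ≤ 3/8. In both cases μ_j + p_{j−1} − p_j ≥ 0, where p₋₁ = p_N = 0. By Eq. (2), almost everywhere,

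$$\sum_j\mu_j\hat e_j+\frac{dU}{dx}=\kappa\sum_jp_j+\sum_j(\mu_j+p_{j-1}-p_j)\hat e_j\ge\kappa\sum_jp_j.$$

Since ⟨dU/dx⟩ = 0, it follows that

$$V+N\Delta_2\ge\Big\langle\kappa\sum_jp_j+4\Delta|y|\Big\rangle+|\varepsilon|.$$

If |y| < 3/[8(3N+2)], no clipping occurs and the integrand is κΣK_j + 4Δ|y|. Otherwise it is at least 3Δ/[2(3N+2)] − 3Nκ/8, which exceeds κΣK_j under the stated condition. Thus V ≥ V₀.

Equality requires y = 0 and ε = 0. It also requires ê_N = 0, because the coefficient of ê_N is positive when p = K. Equations (1) and (2) then give the coherent states, which proves Result 3.

The flat base is the case κ = 0, so the unbiased bottom mode follows from the same model. Between the ranges of Results 2 and 3 the minimiser is not determined here. However, V₀ < V_* whenever κ < 24NΔ₂/[(3N+4)(3N−1)]. For three layers, state (9) is therefore beaten by the coherent states once D/d exceeds about 48, where D is the container diameter.

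### Open arcs and thick stacks

A full turn has κL = 2πh̄ = 5.34, which is not an integer. Equation (10) still holds for closed rings, but state (9) needs a seam to close. Consider therefore an arc with free ends, such as a stack interrupted by a vertical grain boundary.

The only change in the derivation is a boundary term [G(ξ_j(L)) − G(ξ_j(0))]/L in Eq. (13). Since g > 0 only for |λ| < 0.58, G varies by at most 0.29Δ₁ < 0.006. The right side of Eq. (10) is lowered by at most 0.006N/(κL).

State (9) has V ≤ V_* for some starting offset, because its average over that offset is V_*. Every state at least as dense satisfies

$$\sum_jf_j\le\frac{0.012\,N}{c\,\kappa^2L}. \tag{17}$$

For three layers spanning a full turn at D/d = 13, this gives f₁ < 0.06.

For tight rings, the different radii r_j of a thick stack can also be retained. Let w_j(θ) be the axial displacement of layer j. Non-overlap gives |dw_j/dθ| ≤ √3 εr_j, and seating gives d(w_{j+1} − w_j)/dθ = σ_j h̄/√3. Hence ε ≥ h̄/[3(r_{N−1} + r_N)].

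HCP attains this value. It suffices to give the two innermost layers their largest allowed slopes, with opposite signs, and to repeat these slopes alternately outwards. A common family at layer j instead requires ε ≥ h̄/(3r_j). At the smallest ε, the whole stack is therefore HCP-like if r₁ < r_{N−1} + r_N. This covers five layers at D/d = 13.

### Structure of segments and ruptures

In state (9), all interfaces cross their bridges at the same azimuths. These radial lines are the ruptures. Between them lie HCP segments, alternately ABAB and ACAC, whose layers are progressively shifted away from the segment centre.

Each segment subtends 1/(2h̄) radians, or 33.7°, whatever the container diameter. There are thus 4πh̄ = 10.7 ruptures per turn. The rings undulate axially by d/(4√3) = 0.14d from peak to trough. A generic interior particle has eight contacts, four of them in its own layer, and the packing fraction is 0.712/(1 + κ/8).

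At a rupture, use circumferential, axial and outward coordinates, and neglect strain. A particle has six neighbours in its own layer. Those in the outer layer lie at

$$A_{1,2}=\left(\pm\tfrac14,\mp\tfrac{\sqrt3}4,\tfrac{\sqrt3}2\right),\qquad A_{3,4}=\left(\pm\tfrac34,\pm\tfrac{\sqrt3}4,\tfrac{\sqrt3}2\right).$$

The inner neighbours B_k follow by reversing the first and third coordinates. Points 1 and 2 are in contact, while the four points numbered 3 and 4 tie for the last two places among the twelve neighbours.

Curvature breaks this tie. Perpendicular to the seated bond, the strain is a − e^b, which is −κ/12 in the outer layer and κ/6 in the inner layer. Equation (4) adds −3κ/8 and +3κ/8 respectively. The tangential distances of A₃ and A₄ are therefore shorter than those of B₃ and B₄ by (√3/2)κ.

Moving away from the bridge changes these distances by ±λ/(2√3). Both outer points are selected for |λ| < 3κ/2. On this fraction 3κ/2 of the circumference, the shell has four outer and two inner neighbours. Just outside it, the shell has three of each.

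Table 1 lists the order parameters of these shells in the limit of small κ. For comparison it includes a rupture in an FCC stack, for which B_k = −A_k.

Table 1 Order parameters of the predicted shells

| Shell | Out-of-plane neighbours | 144Q₆² | Q₆ | W₄ |
|---|---|---|---|---|
| Segment centre | ideal HCP | 33.84 | 0.485 | 0.134 |
| Segment edge | A₁, A₂, A₃, B₁, B₂, B₃ | 32.45 | 0.475 | 0.091 |
| Rupture | A₁, …, A₄, B₁, B₂ | 32.39 | 0.474 | −0.010 |
| Rupture in FCC | A₁, …, A₄, −A₁, −A₂ | 39.69 | 0.525 | 0.070 |

The third column is the sum of the Legendre polynomial P₆(cos θ) over all ordered pairs of bonds. W₄ is the normalised Wigner 3j contraction of the bond sums S_m = (4π/9)^{1/2} ΣY_{4m}. With the outward direction as polar axis, the last three shells have S₀ = 49/32, S₃ = 0 and

- segment edge: S₁ = −√15/16, S₂ = −7√10/64, S₄ = −3√70/128;
- rupture: S₁ = 0, S₂ = √10(−7 + 10√3 i)/64, S₄ = √70(−3 + 2√3 i)/128;
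- rupture in FCC: S₁ = 0, S₂ = (7√10/32)e^{−2πi/3}, S₄ = (3√70/64)e^{2πi/3}.

### Comparison with published simulations

Dai et al. [2] identified two populations near the wall of their narrowest container, both with 0.465 ≤ Q₆ ≤ 0.505. Segment particles had W₄ ≥ 0.08 and shifted layers. Rupture particles had |W₄| ≤ 0.02 and incomplete layers.

The segment centre and edge in Table 1 fall in the first window. The predicted rupture falls in the second, and its four-plus-two shell accounts for the incomplete layers. The FCC rupture falls in neither. Nothing has been fitted.

Table 2 applies Result 2 to three wall layers in their four containers, with r = (D/d − 1)/2 − h̄. The condition κ > 8Δ/7 becomes D/d < 28.2. The guaranteed penalty for FCC falls sixteenfold across the series. Although it is only a lower bound, this trend is consistent with the reported return of FCC in wider containers.

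Table 2 Guaranteed volume penalty per unit cubic fraction

| Container | D/d | κ | η | cκ/2 |
|---|---|---|---|---|
| D30 | 13.0 | 0.164 | 0.52 | 0.043 |
| D40 | 17.4 | 0.116 | 0.37 | 0.021 |
| D50 | 21.7 | 0.089 | 0.22 | 0.010 |
| D60 | 26.1 | 0.073 | 0.07 | 0.003 |

## Conclusion

Within the seated-layer model, the stacking bias of the cylindrical mode follows from geometry. Each interface stretches one bond family by κ/4. FCC adds these stretches through the stack, while HCP alternates between two families. Ruptured HCP is the unique densest periodic state above an explicit curvature, and all stackings tie below a second one. The model also reproduces the reported order parameters of segment and rupture particles.

Horizontal rings and seated interfaces are assumed, and other lattice orientations need not favour HCP. The ring orientation has not been checked against the data of [2]. At D/d = 13 a segment is only about three particles long, so corrections to the continuum description may be appreciable. The cost of a seam, the optimum for seamless rings and the intermediate range of curvature remain open, as does the kinetic competition between the two modes.

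Tomography can test the mechanism directly. Where it operates, there should be 10 to 12 radially aligned ruptures per turn regardless of diameter, with an axial undulation of about 0.14d that reverses from one layer to the next.
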